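# Sharp eigenvalue bounds for double coil knots, and a power saving in bounded Heegaard genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Futer, Kalfagianni and Purcell showed that the first Laplace eigenvalue of a hyperbolic double coil knot complement of volume $V$ lies between constant multiples of $V^{-2}$ and $V^{-1}$. We show that its exact order is $V^{-2}\log V$, and we find the exact order of the $j$-th eigenvalue for every $j\le V$. The same result holds for two-bridge links. We also improve the upper bound $O_g(V^{-1})$, valid for all hyperbolic 3-manifolds of Heegaard genus $g$, by a power of $V$.

## 1. Introduction

Hyperbolic 3-manifolds $M$ are complete, connected, orientable and of finite volume $V$. Put $E(f)=\int_M|\nabla f|^2$, and let $0=\lambda_0<\lambda_1\le\cdots$ be the min–max values of $E(f)/\int f^2$ on $H^1(M)$. If $M$ is closed, or if $\lambda_j<1$, then $\lambda_j$ is the $j$-th Laplace eigenvalue. Otherwise $\lambda_j=1$, the bottom of the essential spectrum.

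Let $C_1\cup C_2\subset S^3$ be an unlink of two round circles orthogonal to the projection sphere. Let $K_0$ be the curve of slope $p/q$, with $0<p<q$, on the resulting four-punctured sphere. A *$(p,q)$ double coil knot* is obtained from $K_0$ by $1/n_i$ surgery on $C_i$, where $n_1,n_2\neq0$ [FKP, Definition 2.1].

### Previous results

For hyperbolic double coil knots, [FKP, Theorem 4.3] gives
$$A_1V^{-2}\le\lambda_1\le A_2V^{-1}.\tag{1.1}$$
This is a case of the estimate
$$cV^{-2}\le\lambda_1\le C_gV^{-1}\tag{1.2}$$
for manifolds of Heegaard genus $g$ [FKP, Theorem 4.1]. Its lower bound is due to Schoen [S] and Dodziuk–Randol [DR], and its upper bound to Buser [Bu] and Lackenby [L].

The improvements of (1.2) known to me need additional hypotheses.

- White [W] proved $\lambda_1=O(V^{-2})$ for closed manifolds of bounded rank whose injectivity radius is bounded below.
- Hamenstädt–Viaggi [HV] proved the same bound for random Heegaard splittings.
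- Baik–Gekhtman–Hamenstädt [BGH] proved $\lambda_1\le C_h(\log V)V^{-1-1/(2^{2h-2}-1)}$ for closed mapping tori with fibre genus $h$, and showed that the power of $V$ is optimal. They credit an independent version to Lenzhen and Souto.

None of these covers knot complements. For general $M$, Hamenstädt [H] compared the small eigenvalues with those of the thick part, up to a factor $\log V$. It is noted in [BGH] that this factor does occur for certain mapping tori.

### New results

**Theorem A.** *There are absolute constants $c,C>0$ with the following property. Let $M$ be the complement of a hyperbolic double coil knot, or of a hyperbolic two-bridge knot or link. Then for all integers $1\le j\le V$,*
$$c\,\frac{j^2}{V^2}\log\frac{eV}{j}\ \le\ \lambda_j(M)\ \le\ C\,\frac{j^2}{V^2}\log\frac{eV}{j}.$$
*In particular, $\lambda_1(M)\asymp V^{-2}\log V$.*

This improves the order of both sides of (1.1) and closes the gap between them. There is no hypothesis on the amount of twisting.

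**Corollary.** *If $k$ is the length of the continued fraction of $p/q$, then every hyperbolic $(p,q)$ double coil knot has $\lambda_1\asymp k^{-2}\log(k+1)$.*

Indeed, $V\asymp k$. For $k\ge80$ this follows from [FKP, Theorem 2.8]. For $k<80$ it follows from [FKP, Theorem 2.6] and the universal lower bound on volume.

**Theorem B.** *There is an absolute constant $b$ such that every hyperbolic 3-manifold of Heegaard genus at most $g$, closed or cusped, satisfies*
$$\lambda_j(M)\le C_g\,(j/V)^{1+\eta_g}\qquad(1\le j\le V),\qquad \eta_g=2^{-bg}.$$

A mapping torus with fibre genus $h$ has Heegaard genus at most $2h+1$. The examples in [BGH] therefore show that $\eta_g$ must decay exponentially in $g$.

We do not compute the constants. Below, $c$ and $C$ denote positive constants that may change from line to line. They depend only on the parameters displayed in the statement being proved.

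## 2. Thick and thin parts

### Standard geometry

Let $\iota(x)$ be the length of the shortest essential loop at $x$. If $\iota(x)\le1$, a lifted ball of radius $r+1$ covers each point of $B(x,r)$ at least $1/\iota(x)$ times. Hence, for every $x$,
$$\operatorname{vol}B(x,r)\le C(r)\,\iota(x).\tag{2.1}$$
Since $B(x,\iota(x)/2)$ is embedded, it follows that
$$\iota(x)\ge\delta,\quad d(x,x')\le D\quad\Longrightarrow\quad\iota(x')\ge c(\delta,D).\tag{2.2}$$
If $\iota(x)\ge\delta$, a lifted ball covers $B=B(x,r)$ with bounded multiplicity. The Poincaré inequality in $\mathbb H^3$ then gives, for $U\subset B$ with $\operatorname{vol}U\ge a$,
$$\int_Bf^2\le C(\delta,r,a)\Big(\int_B|\nabla f|^2+\int_Uf^2\Big).\tag{2.3}$$

Fix $\varepsilon\le1/20$ below the Margulis constant. By (2.2) we may take it so small that distinct components of the preimage of $\{\iota<\varepsilon\}$ in $\mathbb H^3$ are always at least $4$ apart.

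A *thin piece* is the closure of a component of $\{\iota<\varepsilon\}$ that is either a cusp or a tube of radius at least $2$. Let $X=X(M)$ be the complement of the interiors of the thin pieces, with path metric $d_X$. It is compact and connected. By (2.2), $\iota\ge\delta_0$ on $X$ for an absolute $\delta_0\in(0,1)$. Let $X^+$ be the 1-neighbourhood of $X$.

Lifted thin pieces are convex, so the preimage of $X$ contains a unit half-ball centred at each of its points. Thus
$$\text{a $d_X$-ball of radius $r\le1$ has volume at least $cr^3$.}\tag{2.4}$$

Let $\nu$ be the sum of volume measure on $X$ and area measure on $\partial X$. A thin piece with boundary area $A$ has volume at most $A/2$. Its outer collar of width $1$ lies in $X$ and has volume at least $A$. These collars are disjoint, so
$$A\le V,\qquad\operatorname{vol}X\ge V/2,\qquad\nu(X)\le2V.\tag{2.5}$$
The collars also show that unit balls have bounded $\nu$-measure.

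By (2.5), $M$ contains at least $2V$ disjoint embedded balls of some absolute radius. Bump functions on these give
$$\lambda_j\le C\qquad(1\le j\le V).\tag{2.6}$$

### Coordinates on a thin piece

Let $T$ be a thin piece. Its boundary is a flat torus $\mathbb R^2/\Lambda$ of area $A$. Use coordinates $(z,y)$, where $z\in\partial T$ and $\log y$ is the depth in $T$. Put $Y=\infty$ for a cusp and $Y=e^{R-1}\ge e$ for a tube of radius $R$.

The tube metric is $dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,ds^2$. So in both cases the region $1\le y<Y$ is uniformly bilipschitz to $(dz^2+dy^2)/y^2$. The energy of $f$ there is comparable to
$$\int_1^Y\!\!\int_{\partial T}\big(|\nabla_zf|^2+|\partial_yf|^2\big)\,dz\,\frac{dy}y.\tag{2.7}$$

Project an essential loop of length $\varepsilon$ based on $\partial T$ radially to $\partial T$. This gives a vector of $\Lambda$ of length at most $2\varepsilon$, which in a tube is independent of the meridian. Consequently a shortest nonzero vector $v\in\Lambda$ has $\varepsilon\le|v|\le2\varepsilon$, and in a tube $A\le2\varepsilon\cdot2\pi\sinh R\le Y$.

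A *frequency* is a vector $\xi$ with $\langle\xi,\Lambda\rangle\subset2\pi\mathbb Z$. The frequency lattice is $\Lambda$ rotated by a right angle and scaled by $2\pi/A$. With $\kappa=2\pi\varepsilon<1$, its shortest nonzero vector has length
$$\tau=2\pi|v|/A\ \ge\ \kappa/A\ \ge\ \kappa/\min(V,Y).\tag{2.8}$$
A frequency with $|\xi|\le1$ is orthogonal to $v$. It is therefore an integer multiple of this shortest frequency.

Write $f=\sum_\xi f_\xi(y)A^{-1/2}e^{i\langle\xi,z\rangle}$, and define
$$w(t)=t^2\log(e/t)\quad(0<t\le1),\qquad w(t)=1\quad(t\ge1).$$
The function $w$ is nondecreasing, and $w(st)\ge s^2w(t)$ for $0<s\le1$. Theorem A says that $\lambda_j\asymp w(j/V)$.

**Lemma 2.1 (trace).** *For $f\in H^1(T)$,*
$$\sum_{\xi\ne0}w(|\xi|)\,|f_\xi(1)|^2\le C\int_T|\nabla f|^2.$$

*Proof.* By (2.7) it suffices to show, for $t\ge\tau$, that
$$w(t)|\phi(1)|^2\le CI,\qquad I:=\int_1^Y(|\phi'|^2+t^2|\phi|^2)\frac{dy}y.$$
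Replacing $t$ by $\min(t,1)$, we may assume $\kappa/Y\le t\le1$. Cauchy–Schwarz gives $|\phi(y)-\phi(1)|^2\le y^2I/2$, so
$$|\phi(1)|^2\le2|\phi(y)|^2+y^2I.$$
Integrate against $t^2\,dy/y$ over $[1,Z]$, where $Z=\min(Y,e/t)\ge e$. The result is
$$t^2(\log Z)|\phi(1)|^2\le(2+e^2/2)I.$$
Finally, $e/t\le eZ/\kappa$, so $\log(e/t)\le C\log Z$. ∎

The next lemma is a scale-dependent form of the extension estimate behind [H, Theorem 2]. We write $\operatorname{Lip}u$ for the pointwise Lipschitz constant.

**Lemma 2.2 (extension).** *For each $Z\ge1$ there is a linear map extending Lipschitz functions $u$ on $X$ to functions $\tilde u\in H^1(M)$, such that, with $C$ absolute,*
$$E(\tilde u)\le C\log(eZ)\int(\operatorname{Lip}u)^2\,d\nu+CZ^{-2}\int u^2\,d\nu.$$

*Proof.* Let $\chi$ equal $1$ on $[0,1]$, vanish on $[2,\infty)$, and be linear in between. On a thin piece with $Y\ge2Z$, put $\tilde u=\chi(y/Z)u(z)$. By (2.7), its energy there is at most
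$$C\log(2Z)\int_{\partial T}|\nabla_zu|^2+CZ^{-2}\int_{\partial T}u^2.$$
If $Y<2Z$, let $\bar u$ be the mean of $u$ on $\partial T$, and put $\tilde u=\bar u+\chi(2y/Y)(u(z)-\bar u)$. The energy is then at most
$$C\log Y\int_{\partial T}|\nabla_zu|^2+CY^{-2}\int_{\partial T}|u-\bar u|^2.$$
By (2.8), the last term is at most $C\int_{\partial T}|\nabla_zu|^2$. Sum over the thin pieces and add the energy on $X$. ∎

## 3. A geometric criterion

**Proposition 3.1.** *Let $1\le j\le V$.*

1. *Suppose there are thin pieces $T_1,T_2$, possibly equal, such that every point of $X$ is within distance $D$ of $T_1\cup T_2$. Then $\lambda_j\ge c(D)\,w(j/V)$.*
2. *If $(X,d_X)$ has diameter at least $aV$, then $\lambda_j\le C(a)\,w(j/V)$.*

*Proof of (1).* **Step 1: reduction to the tori.** We claim that
$$\int_Mf^2\le C\Big(E(f)+\int_{\partial T_1\cup\partial T_2}f^2\Big).\tag{3.1}$$
On any thin piece, the outward radial unit field has divergence at least $2$. Integration by parts gives $\int_T\phi^2\le\int_T|\nabla\phi|^2$ whenever $\phi$ vanishes on $\partial T$. Taking $\phi=\min(1,d(\cdot,X))f$ yields
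$$\int_Mf^2\le C\Big(E(f)+\int_{X^+}f^2\Big).$$

Let $U$ be the union of the collars $\{1\le y\le2\}$ in $T_1$ and $T_2$. For $z\in\partial T_i$, let $Q(z)\subset\partial T_i$ be the disc of radius $\varepsilon/4$ about $z$, and put $\hat Q(z)=Q(z)\times[1,2]$. Then $\hat Q(z)\subset U\cap B(z,1)$, and $\hat Q(z)$ has volume at least $c$.

The balls of radius $D+2$ about a maximal 1-separated subset of $X$ cover $X^+$ with bounded overlap. Each contains some $\hat Q(z)$. Summing (2.3) gives $\int_{X^+}f^2\le C(E(f)+\int_Uf^2)$. Integration in $y$ bounds $\int_Uf^2$ by the right side of (3.1), which proves the claim.

**Step 2: $j\ge2$.** Put $n=\lfloor(j+2)/4\rfloor\ge j/5$ and $t=\kappa n/V\le1$. By (2.8), each $\partial T_i$ has at most $2n-1$ frequencies with $|\xi|<t$. Requiring $f_\xi(1)=0$ for all of these imposes at most $4n-2\le j$ real linear conditions on a real function $f$. Under these conditions, (3.1) and Lemma 2.1 give $\int f^2\le CE(f)/w(t)$. Hence $\lambda_j\ge c\,w(j/V)$.

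**Step 3: $j=1$.** Let $a_i$ be the mean of $f$ on $\partial T_i$, and put $G=V/\log(eV)\ge1$. We show that
$$|a_1-a_2|^2\le CG\,E(f).\tag{3.2}$$
On $\partial T_i$ write $f-a_i=f_{\rm lo}+f_{\rm hi}$, where the two parts have frequencies $0<|\xi|\le1$ and $|\xi|>1$ respectively. Lemma 2.1 gives $\int_{\partial T_i}f_{\rm hi}^2\le CE(f)$.

If $\tau>1$, then $f_{\rm lo}=0$. Otherwise, for positive integers $l\le1/\tau$ we have $w(l\tau)\ge l^2w(\tau)/(1+\log l)$. So Cauchy–Schwarz and Lemma 2.1 give
$$\sup|f_{\rm lo}|^2\le\frac{CE(f)}A\sum_{1\le l\le1/\tau}\frac1{w(l\tau)}\le\frac{CE(f)}{A\,w(\tau)}\le\frac{CE(f)}{\tau\log(e/\tau)}\le CG\,E(f).$$
The last two steps use (2.8) and the fact that $t\log(e/t)$ increases on $(0,1]$. Integrating in $y$, we obtain
$$\int_{\hat Q(z)}|f-a_i|^2\le CG\,E(f)\qquad(z\in\partial T_i).\tag{3.3}$$

The connected set $X$ is covered by the closed $D$-neighbourhoods of $T_1$ and $T_2$, and meets both. So there are $z_i\in\partial T_i$ with $d(z_1,z_2)\le2D$. Apply (2.3) to $f-a_1$ on $B(z_1,2D+1)$, with the subset $\hat Q(z_1)$. This gives $\int_{\hat Q(z_2)}|f-a_1|^2\le CG\,E(f)$. Comparing with (3.3) for $i=2$ proves (3.2).

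Now impose the single condition $a_1=0$. By (3.1), (3.2), (2.8) and Lemma 2.1,
$$\int_Mf^2\le C\Big(1+VG+\frac1{w(\kappa/V)}\Big)E(f)\le\frac{CE(f)}{w(1/V)}.$$

*Proof of (2).* Put $L=aV/(2j+2)$. If $L\le8$, use (2.6). Otherwise choose $x_0$ so that $h=d_X(x_0,\cdot)$ attains the value $aV$.

Cut $[0,aV]$ into $2j+2$ closed intervals $I$ of length $L$. By (2.5), we can select $j+1$ of them with $\nu(h^{-1}I)\le CL$. For each, let $u_I$ be the composition of $h$ with the tent function of height $1$ on $I$.

There are at least $L/4$ points whose $h$-values lie in the middle half of $I$ and are spaced $2$ apart. Their open unit $d_X$-balls are disjoint, and $u_I\ge1/4$ on them. So (2.4) gives $\int_Xu_I^2\ge cL$. For $u=\sum c_Iu_I$ with $\sum c_I^2=1$, we therefore have
$$\int_Xu^2\ge cL,\qquad\int u^2\,d\nu\le CL,\qquad\int(\operatorname{Lip}u)^2\,d\nu\le C/L.$$
Lemma 2.2 with $Z=L$ and the min–max principle give $\lambda_j\le CL^{-2}\log(eL)\le C\,w(j/V)$. ∎

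## 4. Two-bridge links

The *normalized length* of a slope on a cusp torus is its length divided by the square root of the area of the torus.

**Proposition 4.1.** *There are a function $D(\delta)$ and a constant $c>0$ such that the following holds. Let $B$ be the complement of a hyperbolic two-bridge knot or link, and let $P$ be the union of its cuspidal thin pieces.*

**(a)** *Every point with $\iota\ge\delta$ is within $D(\delta)$ of $P$.*

**(b)** *There are $x_\pm\in\partial P$ such that, for every $\delta$, each path joining them in $\{\iota\ge\delta\}$ has length at least $\operatorname{vol}(B)/D(\delta)-D(\delta)$.*

**(c)** *Every non-meridional slope has normalized length at least $c\sqrt{\operatorname{vol}B}$.*

### The triangulation

We recall the Sakuma–Weeks triangulation [SW]. Let $S$ be the four-punctured sphere, viewed as the quotient of $\mathbb R^2\smallsetminus\mathbb Z^2$ by the half-turns about lattice points. Each slope $s$ gives two disjoint arcs joining the punctures in pairs, and a simple closed curve $\gamma_s$ separating these arcs. Each Farey triangle gives an ideal triangulation of $S$.

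Let $\sigma_0,\dots,\sigma_{n+1}$ be the Farey triangles crossed by the geodesic from $\infty$ to the slope $r$ of the link. For $1\le i\le n$, let $F_i$ be a copy of $S$ triangulated according to $\sigma_i$. Join $F_i$ to $F_{i+1}$ by two tetrahedra realizing the two diagonal exchanges. Then fold $F_1$ along its two edges whose slope is not in $\sigma_0$, and fold $F_n$ along its two edges whose slope is not in $\sigma_{n+1}$. The result is $B$, and loops around punctures are meridians.

Label $\sigma_1,\dots,\sigma_n$ left or right according to the direction in which the geodesic turns. Let $t$ be the number of maximal runs of equal labels, which is the twist number of the link. We use two results of Guéritaud and Futer [GF, Appendix A and Theorem B.3]:

- This triangulation is realized by nondegenerate geodesic ideal tetrahedra in the complete hyperbolic metric.
- $\operatorname{vol}B\le2v_8(t-1)$, where $v_8$ is the volume of the regular ideal octahedron.

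Integer translations of $\mathbb R^2$ induce a Klein four-group of symmetries of the triangulation. It is transitive on the punctures, and on the two edges of each slope. By Mostow–Prasad rigidity it acts by isometries.

Choose horocusps on which the meridians have length $1$. By Shimizu's lemma, their lifts are horoballs with disjoint interiors. For a slope $s$ of $\sigma_1,\dots,\sigma_n$, let $2\log\omega(s)\ge0$ be the distance between the horoballs at the ends of a lifted edge of slope $s$. By symmetry, the choice of edge does not matter. Put $\omega(\infty)=\omega(r)=0$. Call $s$, and its edges, *short* if $\omega(s)\le2$.

Estimates like the following go back to Jørgensen; see also [FKP2]. The proof adapts Bowditch's growth argument for Markoff triples [Bo].

**Lemma 4.2.** *Each $\sigma_i$, $1\le i\le n$, has a short slope $s_i$.*

*Proof.* For consecutive triangles $\{\alpha,\beta,s\}$ and $\{\alpha,\beta,s'\}$ among $\sigma_0,\dots,\sigma_{n+1}$, we claim that
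$$\omega(s)+\omega(s')\ge\omega(\alpha)\omega(\beta).\tag{4.1}$$
The edges of slopes $\alpha,\beta$ cut $S$ into two squares, so they cut a loop around a puncture into two corners. One is a corner of a triangle with slopes $\alpha,\beta,s$. The other is a corner of a triangle with slopes $\alpha,\beta,s'$.

By the standard formula for a decorated ideal triangle, the corresponding horocyclic segments have lengths $\omega(s)/(\omega(\alpha)\omega(\beta))$ and $\omega(s')/(\omega(\alpha)\omega(\beta))$. Together they form a meridian, so these lengths sum to at least $1$. If $s'$ is $\infty$ or $r$, the fold collapses the second corner, and the first segment alone is a meridian. This proves (4.1).

Suppose all three values on $\sigma_i$ exceed $2$. Passing to $\sigma_{i-1}$ and passing to $\sigma_{i+1}$ drop different vertices. Move in a direction whose dropped vertex $s$ has the smaller value. Then $\omega(s)\le\max(\omega(\alpha),\omega(\beta))$, so (4.1) gives $\omega(s')>\max(\omega(\alpha),\omega(\beta))$.

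The next step drops $\alpha$ or $\beta$, so the argument repeats. We eventually reach $\infty$ or $r$ with a value greater than $2$, a contradiction. ∎

The *midpoint* of a short edge is the point halfway between the horoballs at its ends.

**Lemma 4.3.** *If $x$ lies in the image of $F_i$ and $\iota(x)\ge\delta$, then $x$ is within $C(\delta)$ of the midpoint of an edge of slope $s_i$.*

*Proof.* The four ideal triangles give $F_i$, before any folding, a complete hyperbolic metric of area $4\pi$. The map $F_i\to B$ is 1-Lipschitz.

The complement of the two edges of slope $s_i$ is an annulus with core $\gamma_{s_i}$. This curve is nontrivial in $\pi_1B$, because it is the product of two parabolics fixing the two different ends of a lifted edge.

Choose $d$ with $\sinh(\delta/2)\cosh d>\sinh2$. Suppose that $x$, as a point of $F_i$, is farther than $d+2$ from both edges. Lift it to $\tilde x\in\mathbb H^2$. Then $B(\tilde x,d+2)$ lies in one component of the preimage of the annulus. The stabilizer of that component is generated by a hyperbolic element $\gamma$. Since $\gamma$ is nontrivial in $\pi_1B$, it moves $\tilde x$ by at least $\delta$.

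Move $\tilde x$ a further distance $d$ away from the axis of $\gamma$, to a point $\tilde x'$. The hyperbolic sine of half the displacement is proportional to the hyperbolic cosine of the distance to the axis. So every nontrivial power of $\gamma$ moves $\tilde x'$ by more than $4$. Hence $B(\tilde x',2)$ embeds in $F_i$. Its area is $2\pi(\cosh2-1)>4\pi$, a contradiction.

Thus $x$ is within $d+2$ of a point on an edge of slope $s_i$. This edge consists of a segment of length at most $2\log2$ and two vertical rays in the horocusps. At depth $\ell$ on either ray, $\iota\le e^{-\ell}$. So (2.2) bounds the distance from our point to the midpoint. ∎

### Proof of Proposition 4.1

**(a)** Ideal tetrahedra have bounded inradius, so every point is within bounded distance of some $F_i$. By (2.2) and Lemma 4.3, a point with $\iota\ge\delta$ is within $C(\delta)$ of the midpoint of a short edge. That midpoint is within $\log(2/\varepsilon)$ of $P$.

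**(b)** Choose $x_-\in\partial P$ in the image of $F_1$, and $x_+\in\partial P$ in the image of $F_n$.

Before folding, the layered complex is the union of two closed sets, the parts below and above $F_i$, whose intersection is $F_i$. Each fold identifies points within just one of these sets. So their images in $B$ intersect exactly in the image of $F_i$. Hence every path from $x_-$ to $x_+$ meets the image of every $F_i$.

Suppose such a path has length $\ell$ and lies in $\{\iota\ge\delta\}$. By Lemma 4.3, for every $i$ it passes within $C(\delta)$ of the midpoint of an edge of slope $s_i$.

A ball of bounded radius contains the midpoints of only boundedly many short edges. Indeed, each such edge lifts to a geodesic joining two horoballs within bounded distance of a fixed lift of the centre, and only boundedly many disjoint horoballs come that close.

The folds identify only edges of $F_1$ and $F_n$, so an edge of $B$ comes from at most six slopes. Thus there are at most $C(\delta)(\ell+1)$ distinct slopes among the $s_i$.

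On the other hand, the triangles $\sigma_i$ containing a given slope are consecutive, and all but the first and last have the same label. They therefore meet at most three runs. So there are at least $t/3\ge\operatorname{vol}(B)/(6v_8)$ distinct slopes among the $s_i$. This proves (b).

**(c)** By (a), $X(B)$ lies in the $D(\delta_0)$-neighbourhood of $P$. This neighbourhood has volume at most $\frac12e^{2D(\delta_0)}\operatorname{area}(\partial P)$. If there are two cusps, the symmetry group exchanges them. So by (2.5), each component of $\partial P$ has area $A\ge c\operatorname{vol}B$, and all meridians have the same length on $\partial P$.

Meridional filling gives $S^3$, so this length is at most $2\pi$ by the Gromov–Thurston $2\pi$-theorem. Every other slope therefore has length at least $A/(2\pi)$, and normalized length at least $\sqrt A/(2\pi)$. ∎

## 5. Proof of Theorem A

If $V$ is bounded by an absolute constant, the theorem follows from the lower bound in (1.2) and from (2.6). So assume that $V$ is large.

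For two-bridge links, Proposition 4.1(a) and (b) with $\delta=\delta_0$ give both hypotheses of Proposition 3.1, and we are done.

Now let $M$ be a double coil knot complement, and put $N=S^3\smallsetminus(C_1\cup C_2\cup K_0)$. This manifold is hyperbolic [FKP, Theorem 2.6]. Volume decreases under Dehn filling, so $\operatorname{vol}N\ge V$. Let $P_1,P_2$ be the thin pieces of $N$ at $C_1,C_2$.

**Step 1: from two-bridge links to $N$.** The projection sphere splits $C_1\cup C_2$ into two trivial tangles. Fill $K_0$ along the slope $1/m$, measured in the framing given by this sphere. This filling reglues the two tangles after $m$ Dehn twists along $K_0$. The result is a two-bridge link complement $B_m$, whose meridians are those of $C_1$ and $C_2$.

By Thurston's Dehn surgery theorem, $B_m$ is hyperbolic for large $m$, and $B_m\to N$ geometrically. Thus each compact subset of $N$ embeds in $B_m$ with bilipschitz constant tending to $1$, and $\iota$ converges uniformly on it. The volumes converge, and the boundary tori of the cuspidal thin pieces of $B_m$ converge to $\partial P_1,\partial P_2$ as marked flat tori.

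Pass to a subsequence along which the points $x_\pm$ converge. In the limit, statements (a)–(c) hold for $N$ with $P=P_1\cup P_2$ and with $D'(\delta)=2D(\delta/2)$ in place of $D(\delta)$. These constants do not depend on $p/q$.

**Step 2: from $N$ to $M$.** We use the following theorem of Hodgson–Kerckhoff [HK] and Brock–Bromberg [BB]. See Magid [M, §4] for the version with several cusps.

> **Filling theorem.** There is $L_0$, depending only on $\varepsilon$, with the following property. Fill two cusps of a hyperbolic manifold $N$, with thin pieces $P_1,P_2$, along slopes of normalized length at least $L_0$. Then the resulting manifold $M$ is hyperbolic, the cores of the filling tori are isotopic to the cores of thin pieces $T_1,T_2$, and there is a 2-bilipschitz diffeomorphism
> $$\Phi:N\smallsetminus\operatorname{int}(P_1\cup P_2)\to M\smallsetminus\operatorname{int}(T_1\cup T_2).$$

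The slopes $1/n_i$ are not meridians. By (c), the theorem applies to them once $V$ exceeds an absolute constant.

Let $x\in X(M)$. By (2.4), the ball $B(\Phi^{-1}x,2)\subset N$ has volume at least $c$. So (2.1) gives $\iota(\Phi^{-1}x)\ge\delta_1$ for an absolute $\delta_1>0$.

By (a), a shortest path from $\Phi^{-1}x$ to $P$ has length at most $D'(\delta_1)$. It lies in the domain of $\Phi$, so $d(x,T_1\cup T_2)\le2D'(\delta_1)$.

Similarly, any path in $X(M)$ from $\Phi(x_-)$ to $\Phi(x_+)$ pulls back to a path in $\{\iota\ge\delta_1\}$. By (b), its length is at least $\frac12\big(V/D'(\delta_1)-D'(\delta_1)\big)$, which is at least $cV$ for large $V$.

Both parts of Proposition 3.1 therefore apply to $M$ with absolute constants. ∎

## 6. Proof of Theorem B

Put $\rho=\delta_0/20$, and let $\mathcal N$ be a maximal $\rho$-separated subset of $X$ for the distance of $M$. Join two points of $\mathcal N$ by an edge if their distance is at most $3\rho$. This graph has bounded degree, and $n=|\mathcal N|\ge cV$ by (2.5).

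For $S\subset\mathcal N$, let $\partial S$ be the set of edges with exactly one end in $S$. A graph has *cutwidth* at most $W$ if its vertices can be ordered so that $|\partial S|\le W$ for every initial segment $S$.

**Lemma 6.1.** *The graph $\mathcal N$ has cutwidth at most $Cg$.*

*Proof.* **Step 1: a sweepout.** We use straightening, as do Bachman–Cooper–White [BCW].

Suppose first that $M$ is closed. By Huszár–Spreer [HS, Theorem 1], $M$ has a generalized triangulation whose dual graph has cutwidth at most $4g-2$. Order the tetrahedra accordingly. Straighten the lifted simplices equivariantly, using barycentric coordinates in the hyperboloid model. This gives a map $M\to M$ homotopic to the identity that sends each simplex to a geodesic simplex, possibly degenerate.

Let $\mu_i(x)$ be the signed number of preimages of $x$ in the first $i$ tetrahedra. This is defined almost everywhere. The first function $\mu_0$ is $0$, and the last is $1$ because the map has degree one.

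The boundary of the sum of the first $i$ tetrahedra consists of at most $4g-2$ triangles, each of straightened area at most $\pi$. Hence $\mu_i$ has total variation at most $4\pi g$. By the coarea formula, the sets $\Omega_i=\{\mu_i\ge1\}$ satisfy the first inequality in
$$\operatorname{Per}(\Omega_i)\le Cg,\qquad\operatorname{vol}(\Omega_i\triangle\Omega_{i-1})\le C.\tag{6.1}$$
The second holds because the symmetric difference lies in the image of one geodesic tetrahedron.

If $M$ has cusps, then $X^+$ has a 2-bilipschitz embedding into a sufficiently long closed Dehn filling. That filling has Heegaard genus at most $g$, and we pull back its sets $\Omega_i$.

In either case we obtain a finite sequence of subsets of $X^+$, running from a null set to a set of full measure, that satisfies (6.1) in the interior of $X^+$.

**Step 2: discretization.** Let $v_\rho$ be the volume of a ball of radius $\rho$. For $p\in\mathcal N$, put
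$$m_i(p)=\operatorname{vol}(\Omega_i\cap B(p,\rho))/v_\rho,\qquad S_i=\{p:m_i(p)\ge1/2\}.$$
Call $p$ *active at time $i$* if both $\Omega_i$ and its complement have volume at least $v_\rho/4$ in $B(p,4\rho)$. These balls are embedded and have bounded overlap. By the relative isoperimetric inequality and (6.1), at most $Cg$ vertices are active at any time.

Both ends of each edge of $\partial S_i$ are active, so $|\partial S_i|\le Cg$. A vertex of $S_i\triangle S_{i-1}$ is either active at time $i$ or has $|m_i-m_{i-1}|\ge1/4$. So (6.1) also gives $|S_i\triangle S_{i-1}|\le Cg$.

Now interpolate, changing one vertex at a time. After reindexing, we have an integer $W\le Cg$ and a sequence with
$$S_0=\emptyset,\qquad S_m=\mathcal N,\qquad|S_i\smallsetminus S_{i-1}|\le1,\qquad|\partial S_i|\le W.\tag{6.2}$$

**Step 3: monotonicity.** We follow Bienstock–Seymour [BS]. Among sequences of this length satisfying (6.2), choose one minimizing $\sum|\partial S_i|$ and, subject to that, $\sum|S_i|$.

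Then $|\partial(S_{i-1}\cup S_i)|\ge|\partial S_i|$, since otherwise we could replace $S_i$ by the union. By submodularity of the edge boundary, $|\partial(S_{i-1}\cap S_i)|\le|\partial S_{i-1}|$. So replacing $S_{i-1}$ by the intersection preserves (6.2), and minimality forces $S_{i-1}\subset S_i$. The sequence is increasing and defines the required ordering. ∎

For $\phi:\mathcal N\to\mathbb R$, let $\mathcal E(\phi)$ be the sum of $(\phi(p)-\phi(q))^2$ over all edges $pq$. The repeated squaring of scales in the next proof is modelled on the arrays of circles in [BGH].

**Lemma 6.2.** *Suppose $\mathcal N$ has cutwidth at most $W$ and $L=n/(j+1)\ge4$. Then there is a $(j+1)$-dimensional space of functions on which*
$$\mathcal E(\phi)\le CW\,L^{-1-2^{-W}}\sum_p\phi(p)^2.$$

*Proof.* Use the ordering to identify $\mathcal N$ with $\{1,\dots,n\}$, and regard edges as closed intervals. Every non-integer point lies in at most $W$ edges. Put
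$$\theta=(L/4)^{-2^{-W}},\qquad L_i=L\,\theta^{2^i-1}.$$
Then $L_i\ge4$ for $i\le W$, and $L_{i+1}/L_i^2=\theta/L$.

Cut $[0,n]$ into $j+1$ intervals of length $L$, and fix one of them. Choose $i$ maximal such that some closed subinterval $I$ of length $L_i$ is contained in at least $i$ edges. Then $0\le i\le W$. By maximality, every edge $e$ either contains $I$ or satisfies $|e\cap I|<L_{i+1}$.

Let $\phi$ be the tent function of height $1$ on $I$. It vanishes at both ends of any edge containing $I$. Hence
$$\mathcal E(\phi)\le\frac4{L_i^2}\sum_{e\not\supset I}|e\cap I|^2\le\frac{4L_{i+1}}{L_i^2}\,WL_i.$$
The middle half of $I$ contains at least $L_i/4$ integers, so $\sum\phi^2\ge L_i/16$. Thus $\mathcal E(\phi)\le64W(\theta/L)\sum\phi^2$.

The $j+1$ functions obtained in this way have disjoint supports in $\mathcal N$, and each edge has its ends in at most two of these supports. So the inequality holds on their span with $128$ in place of $64$. ∎

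*Proof of Theorem B.* Put $L=n/(j+1)\ge cV/j$. If $L<4$, the result follows from (2.6). Otherwise take the space given by Lemmas 6.1 and 6.2. We transfer it to $X$ using the Lipschitz partition of unity
$$\psi_p=\frac{\chi_p}{\sum_q\chi_q},\qquad\chi_p(x)=\max\{0,\ \rho/2+d(x,\mathcal N)-d(x,p)\}.$$
The denominator is at least $\rho/2$. The function $\psi_p$ equals $1$ on $X\cap B(p,\rho/4)$ and is supported within distance $3\rho/2$ of $p$. In particular, two supports meet only if their centres are adjacent.

By (2.4) and the bound on the $\nu$-measure of unit balls, $u=\sum\phi(p)\psi_p$ satisfies
$$\int_Xu^2\ge c\sum\phi^2,\qquad\int u^2\,d\nu\le C\sum\phi^2,\qquad\int(\operatorname{Lip}u)^2\,d\nu\le C\,\mathcal E(\phi).$$
Lemma 2.2 with $Z=L$ now gives
$$\lambda_j\le CW\log(eL)\,L^{-1-2^{-W}}+CL^{-2}\le C_g\,L^{-1-2^{-W-1}}.$$
Since $W+1\le bg$ for an absolute constant $b$, and $L\ge cV/j$, the theorem follows. ∎

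## References

[BCW] D. Bachman, D. Cooper, M. White, *Large embedded balls and Heegaard genus in negative curvature*, Algebr. Geom. Topol. 4 (2004).

[BGH] H. Baik, I. Gekhtman, U. Hamenstädt, *The smallest positive eigenvalue of fibered hyperbolic 3-manifolds*, arXiv:1608.07609.

[BS] D. Bienstock, P. Seymour, *Monotonicity in graph searching*, J. Algorithms 12 (1991).

[Bo] B. Bowditch, *Markoff triples and quasifuchsian groups*, Proc. London Math. Soc. 77 (1998).

[BB] J. Brock, K. Bromberg, *On the density of geometrically finite Kleinian groups*, Acta Math. 192 (2004).

[Bu] P. Buser, *A note on the isoperimetric constant*, Ann. Sci. École Norm. Sup. 15 (1982).

[DR] J. Dodziuk, B. Randol, *Lower bounds for $\lambda_1$ on a finite-volume hyperbolic manifold*, J. Differential Geom. 24 (1986).

[FKP] D. Futer, E. Kalfagianni, J. Purcell, *On diagrammatic bounds of knot volumes and spectral invariants*, arXiv:0901.0119.

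[FKP2] D. Futer, E. Kalfagianni, J. Purcell, *Cusp areas of Farey manifolds and applications to knot theory*, arXiv:0808.2716.

[GF] F. Guéritaud, with an appendix by D. Futer, *On canonical triangulations of once-punctured torus bundles and two-bridge link complements*, Geom. Topol. 10 (2006).

[H] U. Hamenstädt, *Small eigenvalues and thick-thin decomposition in negative curvature*, arXiv:1810.05242.

[HV] U. Hamenstädt, G. Viaggi, *Small eigenvalues of random 3-manifolds*, arXiv:1903.08031.

[HK] C. Hodgson, S. Kerckhoff, *Universal bounds for hyperbolic Dehn surgery*, Ann. of Math. 162 (2005).

[HS] K. Huszár, J. Spreer, *3-Manifold triangulations with small treewidth*, arXiv:1812.05528.

[L] M. Lackenby, *Heegaard splittings, the virtually Haken conjecture and Property $(\tau)$*, Invent. Math. 164 (2006).

[M] A. Magid, *Deformation spaces of Kleinian surface groups are not locally connected*, arXiv:1003.4541.

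[SW] M. Sakuma, J. Weeks, *Examples of canonical decompositions of hyperbolic link complements*, Japan. J. Math. 21 (1995).

[S] R. Schoen, *A lower bound for the first eigenvalue of a negatively curved manifold*, J. Differential Geom. 17 (1982).

[W] N. White, *Spectral bounds on closed hyperbolic 3-manifolds*, J. London Math. Soc. 87 (2013).
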